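\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage[braket]{qcircuit}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Quantum Non-Demolition Test of Complementarity for Arbitrary Pure States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give quantum circuits for the non-demolition measurement of the entanglement, visibility and predictability of an arbitrary pure state of two $d$-level systems. They act on one copy at a time, do not require real coefficients, and always leave the pair maximally entangled. Three settings suffice for qubits. Four suffice in higher dimensions, or five when $d$ is a multiple of eight. We also prove that no two projective measurements determine the entanglement of all pure states, in any dimension. Three is therefore the exact minimum for qubits.
\end{abstract}

\maketitle

A quantum non-demolition (QND) measurement reads out an observable through a probe and leaves the system in the corresponding eigenstate, so that a repetition gives the same result~\cite{braginsky,ralph}. The system then remains available for further use. This is especially attractive when the property of interest is entanglement, which an ordinary readout of the two particles destroys.

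Entanglement, however, is not the average of an observable. De Melo, Walborn, Bergou and Davidovich~\cite{demelo} avoided this difficulty by considering two-qubit pure states with real coefficients, whose concurrence~\cite{wootters} equals $|\langle\sigma_y\otimes\sigma_y\rangle|$. Three settings of their circuit give the concurrence, the visibilities and the predictabilities, and the first setting produces a maximally entangled pair. The circuit has since been run on trapped-ion and superconducting processors~\cite{schwaller}. Its authors remarked that the restriction to real coefficients appeared unavoidable when copies are measured one at a time.

In this paper we remove that restriction, as well as the restriction to qubits. By a \emph{setting} we mean a projective measurement on one copy of the pair, fixed in advance. A collection of settings \emph{determines} a quantity if any two pure states with the same outcome probabilities have the same value of it. We prove three statements.

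(A) For two qubits, three settings determine the concurrence and both visibilities and predictabilities. Every outcome leaves a maximally entangled state.

(B) For every local dimension $d\ge3$, four explicit settings determine all the Schmidt coefficients and both visibilities and predictabilities, with a fifth setting added if $8$ divides $d$. Again every outcome leaves a maximally entangled state.

(C) For every $d\ge2$, no two settings of any kind determine the product of the Schmidt coefficients. For qubits, this product is half the concurrence.

Statement (A) is elementary, and (C) shows it to be optimal. The main work lies in (B) and (C).

Sancho and Huelga~\cite{sancho} proved that one setting cannot determine the concurrence of two qubits. They also argued that two are enough, which (C) disproves. One can escape these limits with simultaneous copies~\cite{walborn}, or with a non-projective measurement made through an ancilla~\cite{salles}. Lower bounds on the settings needed for given expectation values on unrestricted states appear in Ref.~\cite{huang}, but they do not cover nonlinear functions of pure states. For the identification of all pure states, two bases always fail, while four are sufficient and, in total dimension at least five, necessary~\cite{jaming,carmeli}. The bases used there are not required to be maximally entangled. Statement (B) shows that this requirement costs no additional setting when measuring entanglement, or one when $8$ divides $d$.

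We write $\ket{\chi}=\sum_{j,k=0}^{d-1}M_{jk}\ket{j}\ket{k}$ and $D=d^2$, and denote by $\rho_q$ the reduced state of particle $q=1,2$. Following Jakob and Bergou~\cite{jakob}, we define
\begin{eqnarray}
{\cal P}_q^2&=&2\sum_j(\rho_q)_{jj}^2-\frac2d,\qquad
{\cal V}_q^2=2\sum_{j\ne l}|(\rho_q)_{jl}|^2,\nonumber\\
{\cal C}^2&=&2(1-\tr\rho_q^2).
\end{eqnarray}
These obey the complementarity relation
\begin{equation}
{\cal C}^2+{\cal V}_q^2+{\cal P}_q^2=2(d-1)/d ,
\label{triality}
\end{equation}
and for $d=2$ they are the quantities of Ref.~\cite{demelo}. A maximally entangled state has ${\cal V}_q={\cal P}_q=0$.

{\em QND measurement of two qubits.} Label the Pauli matrices cyclically, and let $T_{ab}=\langle\sigma_a\otimes\sigma_b\rangle$. For each $s=0,1,2$, the three operators $\sigma_a\otimes\sigma_{a+s}$ commute, as in Mermin's square~\cite{mermin}. Their common eigenbasis is the Bell basis, rotated on the second qubit by $2\pi s/3$ about the axis $(1,1,1)$. Setting $s$ measures this basis. It can be implemented by applying the parity circuit of Ref.~\cite{demelo} to two of the three operators in turn. Together the three settings give all of $T$.

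In the Schmidt basis, $T={\rm diag}({\cal C},-{\cal C},1)$ and both Bloch vectors equal $\sqrt{1-{\cal C}^2}\,\hat z$. Local unitaries rotate the two indices of $T$ along with the respective Bloch vectors. Hence $TT^{\top}={\cal C}^2\openone+\vec r_1\vec r_1^{\,\top}$, where $\vec r_1$ is the first Bloch vector, and
\begin{eqnarray}
{\cal C}&=&(\|T\|_1-1)/2,\qquad {\cal P}_1^2=(TT^{\top})_{zz}-{\cal C}^2,\nonumber\\
{\cal V}_1^2&=&(TT^{\top})_{xx}+(TT^{\top})_{yy}-2{\cal C}^2 .
\label{qubit}
\end{eqnarray}
Here $\|T\|_1$ is the sum of the singular values. Replacing $TT^\top$ by $T^\top T$ gives ${\cal P}_2$ and ${\cal V}_2$. This proves (A). For a mixed state, convexity of the norm turns the first formula into a known lower bound on the concurrence~\cite{devicente}.

{\em QND measurement of two qudits.} We number the product states $\ket{j}\ket{k}$ by $n=0,\dots,D-1$, taking $n=dj+k$ for odd $d$, and
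\begin{equation}
n=2d\lfloor j/2\rfloor+4\lfloor k/2\rfloor+2(j\bmod2)+(k\bmod2)
\label{order}
\end{equation}
for even $d$. In the even case, the labels $4c,\dots,4c+3$ span a two-qubit subspace, which we call a \emph{cell}.

A \emph{mask} is a $d\times d$ array of phase factors $\lambda_{jk}\equiv\lambda_n$ with orthogonal rows, that is, a complex Hadamard matrix. For $|z|=1$, let
\begin{equation}
\ket{\lambda,z}=\frac1d\sum_{n=0}^{D-1}\lambda_nz^n\ket{n}.
\end{equation}
Since $n$ is a function of $j$ plus a function of $k$, the factor $z^n$ acts as a product of local phase gates. Every $\ket{\lambda,z}$ is therefore maximally entangled. The states with $z^D=1$ form an orthonormal basis ${\cal B}_+(\lambda)$, and those with $z^D=-1$ form another one, ${\cal B}_-(\lambda)$. The circuit of Fig.~\ref{circuit} performs a QND measurement in either of them.

\begin{figure}[t]
\centerline{\Qcircuit @C=0.9em @R=1.0em {
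\lstick{1}&\multigate{1}{\Lambda^\dagger}&\multigate{1}{Q^\dagger}&\ctrl{2}&\qw&\multigate{1}{Q}&\multigate{1}{\Lambda}&\qw\\
\lstick{2}&\ghost{\Lambda^\dagger}&\ghost{Q^\dagger}&\qw&\ctrl{2}&\ghost{Q}&\ghost{\Lambda}&\qw\\
\lstick{\ket{0}}&\qw&\qw&\targ&\qw&\qw&\qw&\meter\\
\lstick{\ket{0}}&\qw&\qw&\qw&\targ&\qw&\qw&\meter
}}
\caption{\footnotesize Circuit for the QND measurement of two qudits. $Q$ is the Fourier transform in the label $n$, and the controlled gates add modulo $d$. The diagonal gate $\Lambda$ has entries $\lambda_n$ for ${\cal B}_+(\lambda)$ and $\lambda_ne^{i\pi n/D}$ for ${\cal B}_-(\lambda)$.}
\label{circuit}
\end{figure}

The four settings are ${\cal B}_\pm(\lambda)$ and ${\cal B}_\pm(\mu)$, for two masks $\lambda$ and $\mu$. When $8$ divides $d$, the fifth is ${\cal B}_+(\nu)$, for a third mask $\nu$. Sampling a masked Fourier transform at $2D$ points is a standard device of phase retrieval~\cite{bendory}. The difficulty here is that the masks must be Hadamard matrices, and must still differ enough from each other.

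{\em Choice of the masks.} Write $d=d_1d_2\cdots d_r$. The factors are, in this order, a single $2$ if $d$ contains an odd power of two, then as many $4$'s as needed, and then odd primes. Expand $j=\sum_\ell j_\ell w_\ell$ in digits $0\le j_\ell<d_\ell$, with weights $w_\ell=d_1\cdots d_{\ell-1}$. Set $j^{\le\ell}=j\bmod w_{\ell+1}$ and $j^{>\ell}=\lfloor j/w_{\ell+1}\rfloor$, and use the same notation for $k$.

To each digit we assign two Hadamard matrices $u^{(\ell)}$ and $v^{(\ell)}$. If $d_\ell$ is prime, $u^{(\ell)}_{ab}=e^{2\pi iab/d_\ell}$ and $v^{(\ell)}$ is its complex conjugate. If $d_\ell=4$, they are, with $\omega=e^{i\pi/4}$,
\begin{equation}
\begin{pmatrix}1&1&1&1\\1&-1&1&-1\\1&i&-1&-i\\1&-i&-1&i\end{pmatrix},\quad
\begin{pmatrix}1&1&1&1\\1&-1&-1&1\\1&\omega&-\omega&-1\\1&-\omega&\omega&-1\end{pmatrix}.
\end{equation}
We combine them by Di\c{t}\u{a}'s construction~\cite{dita}, in two opposite orders:
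\begin{eqnarray}
\lambda_{jk}&=&\prod_\ell u^{(\ell)}_{j_\ell k_\ell}\prod_{\ell<r}e^{i\phi_\ell\,j^{\le\ell}k^{>\ell}},\\
\mu_{jk}&=&\prod_\ell v^{(\ell)}_{j_\ell k_\ell}\prod_{\ell<r}e^{i\phi'_\ell\,j^{>\ell}k^{\le\ell}}\nonumber\\
&&\times\,e^{i(\theta_1j+\theta_2j^2+\theta_3k+\theta_4k^2)}.
\end{eqnarray}
The angles $\phi_\ell,\phi'_\ell,\theta_1,\dots,\theta_4$, together with $\pi$, must be linearly independent over the rationals. Square roots of distinct primes will do.

Both arrays are masks. Indeed, $\lambda/\sqrt d$ is the unitary obtained by applying $u^{(1)}/\sqrt{d_1}$, $u^{(2)}/\sqrt{d_2},\dots$ to successive digits, with diagonal phase gates in between. The same holds for $\mu$ with the order reversed. Finally, $\nu$ is the tensor product of the $u^{(\ell)}$, with the two middle columns of each $4\times4$ factor exchanged.

Two rows $j\neq\tilde\jmath$ and two columns $k\neq\tilde k$ form a \emph{rectangle}, on which $\lambda$ has the cross ratio $\lambda_{jk}\lambda_{\tilde\jmath\tilde k}/\lambda_{j\tilde k}\lambda_{\tilde\jmath k}$. We call the rectangle \emph{degenerate} if its rows differ only in the lowest bit of one digit $\ell$ with $d_\ell$ even, and its columns differ only in that same bit. On a degenerate rectangle, $\lambda$ and $\mu$ have cross ratio $-1$. If $d_\ell=4$, then $\nu$ has cross ratio $+1$ there.

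We need the following property of the masks. \emph{If $m>0$, $n_1\ne n_2$, and}
\begin{equation}
\frac{\lambda_{n_1+m}\,\lambda_{n_2}}{\lambda_{n_1}\,\lambda_{n_2+m}}
=\frac{\mu_{n_1+m}\,\mu_{n_2}}{\mu_{n_1}\,\mu_{n_2+m}},
\label{ratio}
\end{equation}
\emph{then the steps $n_1\to n_1+m$ and $n_2\to n_2+m$ are opposite sides of a degenerate rectangle.}

To see this, note that all entries of $u^{(\ell)}$ and $v^{(\ell)}$ are roots of unity, so each angle must cancel separately in Eq.~(\ref{ratio}). The cancellation of $\theta_1$ and $\theta_2$ says that the two steps change $j$ by the same amount, and also $j^2$. Thus either neither step changes its row, or the two steps have the same initial row and the same final row. The same alternative holds for the columns. Since $m>0$ and $n_1\neq n_2$, the first option must hold for one index and the second for the other. The steps are therefore opposite sides of a rectangle, and Eq.~(\ref{ratio}) equates its two cross ratios.

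The cancellation of $\phi_\ell$ and $\phi'_\ell$ now gives
\begin{equation}
\Delta j^{\le\ell}\,\Delta k^{>\ell}=\Delta j^{>\ell}\,\Delta k^{\le\ell}=0
\end{equation}
for all $\ell<r$, where $\Delta$ denotes the difference across the rectangle. Hence the rows differ in a single digit $\ell$, the columns differ only in that digit, and $u^{(\ell)}$ and $v^{(\ell)}$ have equal cross ratios there. If $d_\ell$ is an odd prime, this is impossible, since it requires $d_\ell$ to divide $2\Delta j_\ell\Delta k_\ell$. If $d_\ell=2$, the rectangle is degenerate.

If $d_\ell=4$, the entrywise quotient of $u^{(\ell)}$ by $v^{(\ell)}$ consists of powers of $\omega$. The exponents in its four rows are
\[
(0,0,0,0),\ (0,0,4,4),\ (0,1,7,2),\ (0,1,3,6).
\]
Equal cross ratios mean a repeated entry, modulo $8$, in the difference of two of these rows. This happens only for rows $\{0,1\}$ or $\{2,3\}$, and then only in columns $\{0,1\}$ or $\{2,3\}$. The rectangle is again degenerate, which proves the property.

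{\em Determination of the complementary quantities.} Suppose that two distinct pure states $\ket\chi$ and $\ket{\chi'}$ have the same statistics in all the settings. The Hermitian matrix $H=\ket\chi\!\bra\chi-\ket{\chi'}\!\bra{\chi'}$ is traceless and has rank two, and its range contains both states. We have
\begin{eqnarray}
\bra{\lambda,z}H\ket{\lambda,z}&=&\frac1D\sum_{|m|<D}z^mS_m(\lambda),\nonumber\\
S_m(\lambda)&=&\sum_n\lambda_n^*H_{n,n+m}\lambda_{n+m}.
\end{eqnarray}
This expression vanishes at $2D$ values of $z$, and likewise for $\mu$. Therefore $S_m(\lambda)=S_m(\mu)=0$ for every $m$. The fifth setting, when present, adds $S_m(\nu)+S_{m-D}(\nu)=0$ for $0<m<D$.

As in Refs.~\cite{cubitt,hmw}, we look at the outermost nonzero diagonal of $H$. Let $m\ge0$ be its offset, and assume first that $m>0$. Three nonzero entries on this diagonal would give an invertible triangular $3\times3$ submatrix, while a single one would violate $S_m(\lambda)=0$. So there are exactly two, in rows $n_1<n_2$. The conditions $S_m(\lambda)=S_m(\mu)=0$ make both sides of Eq.~(\ref{ratio}) equal to $-H_{n_2,n_2+m}/H_{n_1,n_1+m}$. The four labels thus form a degenerate rectangle, belonging to some digit $\ell$. For odd $d$ there is no such rectangle, and $m>0$ is excluded.

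Let $d$ be even. If $\ell\ge2$, then $8$ divides $d$, $d_\ell=4$, and $w_\ell$ is even and at most $d/4$. By Eq.~(\ref{order}), $m$ equals $dw_\ell$ or $2w_\ell$, so $m\le D/4$. The diagonal with offset $m-D$ is then zero, and the fifth setting gives $S_m(\nu)=0$. This forces $\nu$ and $\lambda$ to have the same cross ratio, although these are $+1$ and $-1$. Hence $\ell=1$, and the rectangle is a cell, running from $n_1$ to $n_2+m$.

Columns $n_1+m$ and $n_2+m$ of $H$ are independent, so they span its range, and they vanish in rows before $n_1$. By Hermiticity, columns $n_1$ and $n_2$ also span the range, and they vanish in rows after $n_2+m$. Both states therefore lie in the cell, whose labels we now call $0,1,2,3$.

Since $m\le2$, we have $H_{03}=0$. Since the cross ratio is $-1$, $S_2(\lambda)=0$ gives $H_{02}=H_{13}$, and $S_1(\lambda)=0$ reads
\begin{equation}
\lambda_0^*\lambda_1(H_{01}-H_{23})+\lambda_1^*\lambda_2H_{12}=0 .
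\end{equation}
The same equation holds for $\mu$. The two are independent, because the steps $0\to1$ and $1\to2$ are not opposite sides of a rectangle. Thus
\begin{equation}
H=\begin{pmatrix}h_0&\beta&\alpha&0\\ \beta^*&h_1&0&\alpha\\ \alpha^*&0&h_2&\beta\\0&\alpha^*&\beta^*&h_3\end{pmatrix}.
\end{equation}

The upper right $3\times3$ minor equals $-\alpha\beta(h_1+h_2)$ and must vanish. If $\alpha\beta\ne0$, we get $h_1+h_2=0$, and then $h_0+h_3=0$ from the trace. It follows that $\tr(H\sigma_a\otimes\sigma_b)=0$ for all $a,b$. The two states have the same matrix $T$, and by Eq.~(\ref{qubit}) the same Schmidt coefficients, visibilities and predictabilities.

If $\alpha=0$, then $\beta\neq0$ and $H$ splits into two blocks of rank one:
\begin{equation}
H\propto\ket{j,\xi}\!\bra{j,\xi}-\ket{\tilde\jmath,\tilde\xi}\!\bra{\tilde\jmath,\tilde\xi},\qquad j\ne\tilde\jmath .
\label{blocks}
\end{equation}
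The unit vectors $\xi$ and $\tilde\xi$ have coherences of equal modulus, so their populations are either equal or related by an exchange of two levels. The case $\beta=0$ is the same with the particles interchanged. The remaining case $m=0$ also has this form, after interchanging the particles if necessary, with $\xi$ and $\tilde\xi$ computational basis states.

In the range of Eq.~(\ref{blocks}), the two states have the same off-diagonal element and different populations. Up to phases, they are therefore
\begin{equation}
s\ket{j,\xi}+t\ket{\tilde\jmath,\tilde\xi}\quad\mbox{and}\quad t^*\ket{j,\xi}+s^*\ket{\tilde\jmath,\tilde\xi}.
\end{equation}
Passing from one to the other exchanges the two populations of $\rho_1$ and keeps its coherence. It at most exchanges two populations of $\rho_2$. The Schmidt coefficients, ${\cal P}_1$ and ${\cal P}_2$ are unchanged, and by Eq.~(\ref{triality}) so are ${\cal V}_1$ and ${\cal V}_2$.

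This proves (B). It also shows that two states can be confused only if they occupy at most two levels of each particle. In particular, every state of Schmidt rank three or more is identified completely.

{\em Minimal number of settings.} For a vector $x\in\mathbb C^D$, let $F(x)$ be the determinant of its coefficient matrix. Then $|F|$ is the product of the Schmidt coefficients, and $d|F|^{2/d}$ is Gour's $G$-concurrence~\cite{gour}, which equals ${\cal C}$ for qubits. We use three facts about $F$. It is an irreducible homogeneous polynomial of degree $d$. Its derivative $\partial_yF$ along any $y\neq0$ is not identically zero, because adjugate matrices span all matrices. Finally, by the theorem of Dieudonn\'e and Flanders~\cite{flanders}, a linear subspace on which $F$ vanishes has codimension at least $d$.

Assume that two settings determine $|F|$. Refining them if necessary, we may take them to be orthonormal bases $\{e_j\}$ and $\{g_k\}$. Let $X_y$ be the real vector space of all $x$ for which every $\langle y|e_j\rangle\langle e_j|x\rangle$ and every $\langle y|g_k\rangle\langle g_k|x\rangle$ is real. For $x\in X_y$ and any complex $\zeta$, the vectors $x+\zeta y$ and $x+\zeta^*y$ have components of equal modulus in both bases. Pairs of this type were used in Ref.~\cite{carmeli} to show that two bases cannot identify the state.

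By our assumption, the polynomial $p(\zeta)=F(x+\zeta y)$ obeys $|p(\zeta)|=|p(\zeta^*)|$. Let a bar denote conjugation of the coefficients of a polynomial. Unless $p=0$, the rational function $p/\bar p$ has modulus one everywhere, and so is constant. The coefficients of $p$ are thus real multiples of a single number. In particular,
\begin{equation}
F(x)^*\partial_yF(x)\in\mathbb R,\quad F(x)F(y)^*\in\mathbb R\quad(x\in X_y).
\label{real}
\end{equation}

We first show that \emph{if $y\neq0$ and $X_y$ spans $\mathbb C^D$, then $X_y$ contains no complex line.} Suppose that it contains $\mathbb Cx_2$. Since $iy\notin X_y$, the vectors $y$ and $x_2$ are independent, and they extend to a complex basis $y,x_2,\dots,x_D$ inside $X_y$. For any angle $\theta$, put
\begin{equation}
f(t)=F(t_1y+t_2e^{i\theta}x_2+t_3x_3+\cdots+t_Dx_D).
\end{equation}
Equation~(\ref{real}) gives $\bar f\,\partial_1f=f\,\partial_1\bar f$ for real $t$, and hence identically. The irreducible polynomial $f$ cannot divide $\partial_1f$, which is nonzero and of lower degree, so it divides $\bar f$. All coefficients of $f$ are therefore real multiples of a single number. As this holds for every $\theta$, all monomials of $f$ contain the same power of $t_2$. A zero power contradicts $\partial_{x_2}F\not\equiv0$, and a positive one contradicts irreducibility.

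This has two consequences.

(i) \emph{No overlap $\langle e_j|g_k\rangle$ vanishes.} For $y=g_k$, the only condition from the second basis is that $\langle y|x\rangle$ be real, and it follows by summing the conditions from the first. So $X_y$ spans $\mathbb C^D$, and it would contain $\mathbb Ce_j$ if $\langle e_j|g_k\rangle=0$.

(ii) \emph{A nonzero $y\in{\rm span}(g_1,g_2)$ has at most one vanishing component in the basis $\{e_j\}$.} Suppose that it has $Z\ge2$ of them. By (i), it is proportional to neither $g_1$ nor $g_2$. The space $X_y$ is defined by $D-Z$ conditions from the first basis and the one from $g_1$, since the one from $g_2$ follows by summation. By (i), the corresponding complex functionals are independent. In suitable coordinates, then, $X_y=\mathbb R^{D-Z+1}\oplus\mathbb C^{Z-1}$, which spans $\mathbb C^D$ and contains a complex line.

We next continue Eq.~(\ref{real}) to complex parameters. Fix $2\le K\le D$, and write
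\begin{equation}
y(t)=\sum_{k\le K}t_kg_k,\qquad A=\sum_ja_j\ket{e_j}\!\bra{e_j}.
\end{equation}
Let $A_{kl}=\bra{g_k}A\ket{g_l}$ and $\Phi(A,t)=F(Ay(t))$, the latter being a polynomial in the $a_j$ and $t_k$. Consider the linear equations for the $a_j$
\begin{equation}
\sum_{l\le K}\left(\tau_kA_{kl}t_l-\tau_lA_{lk}t_k\right)=0,\qquad k=2,\dots,K .
\label{linear}
\end{equation}
If the $a_j$ are real and $\tau=t^*$, they state that $\langle y|g_k\rangle\bra{g_k}A\ket{y}$ is real for these $k$. The same follows for $k=1$, because $\bra yA\ket y$ is real. The other conditions defining $X_y$ hold automatically, so $Ay\in X_y$, and Eq.~(\ref{real}) gives
\begin{equation}
\Phi(A,t)\,\bar\Phi(\openone,\tau)=\bar\Phi(A,\tau)\,\Phi(\openone,t).
\label{identity}
\end{equation}

At $t=(1,0,\dots,0)$, Eqs.~(\ref{linear}) become $\tau_kA_{k1}=0$. By (i), the map $A\mapsto Ag_1$ is a bijection onto $\mathbb C^D$, so these equations are independent whenever all $\tau_k\neq0$. Choose $K-1$ of the $a_j$ whose minor $\delta(t,\tau)$ in Eqs.~(\ref{linear}) is nonzero at these points. Wherever $\delta\ne0$, Cramer's rule expresses them as rational functions of $t$, $\tau$ and the remaining $a_j$. They are real when $\tau=t^*$ and the remaining $a_j$ are real, since Eqs.~(\ref{linear}) then have purely imaginary coefficients.

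Substitute these expressions in Eq.~(\ref{identity}) and clear the denominators. The resulting polynomial identity holds for $\tau=t^*$ and real values of the free $a_j$, and therefore holds identically. So Eq.~(\ref{identity}) is valid for all complex solutions of Eqs.~(\ref{linear}) with $\delta\neq0$. Taking $t=(1,0,\dots,0)$, we obtain
\begin{equation}
F(Ag_1)\,\bar\Phi(\openone,\tau)=\bar\Phi(A,\tau)\,F(g_1)
\label{key}
\end{equation}
whenever $A_{21}=\cdots=A_{K1}=0$. By continuity, this holds for every $\tau$.

Suppose first that $F(g_1)=0$. In the coordinates of the second basis, some monomial of $F$ contains the first coordinate, and it involves at most $d-1$ others. Relabel $g_2,\dots,g_D$ so that these are among $g_2,\dots,g_d$, and take $K=d$. Then $\bar\Phi(\openone,\tau)\not\equiv0$, so Eq.~(\ref{key}) forces $F$ to vanish on the orthogonal complement of $g_2,\dots,g_d$. This subspace has codimension $d-1$, which is impossible.

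Suppose instead that $F(g_1)\ne0$, and take $K=2$. A binary form has a nontrivial root, so we can choose $\tau\neq0$ with $F(y_0)=0$, where $y_0=y(\tau^*)$. The left side of Eq.~(\ref{key}) then vanishes. Conjugating the right side gives $F(By_0)=0$ for every $B$ that is diagonal in the first basis and has $B_{12}=0$.

By (ii), a diagonal $B$ can annihilate $y_0$ only if it is a multiple of a single projector $\ket{e_j}\!\bra{e_j}$. By (i), such a projector has $B_{12}\ne0$. The vectors $By_0$ with $B_{12}=0$ therefore fill a subspace of codimension one, on which $F$ vanishes. Since $d\ge2$, this is also impossible, and (C) is proved.

As an illustration, the two settings proposed in Ref.~\cite{sancho} measure $\sigma_z$ on the second qubit, together with $\sigma_z$ or $\sigma_x$ on the first. Let $\ket{\pm i}$ be the eigenstates of $\sigma_y$. The product state $\ket{{+}i}(\ket0+\ket1)/\sqrt2$ and the maximally entangled state $(\ket{{+}i}\ket0+\ket{{-}i}\ket1)/\sqrt2$ give uniform distributions in both settings.

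Our circuits are non-demolition in the sense of Ref.~\cite{demelo}. The outgoing pair is an eigenstate of the measured observable, a repetition of the setting reproduces the outcome, and the entanglement of the output is conserved by free local evolution. As there, the properties of the input are inferred from the probe statistics over many runs. For registers with $d=2^L$, each setting needs $O(L^2)$ one- and two-qubit gates. This is the cost of the Fourier transform, and the masks consist of $O(L)$ four-qubit factors and of phases at most quadratic in the bits.

Two questions remain open. For $d\ge3$, we have located the minimal number of settings for the Schmidt coefficients only between three and four, or between three and five when $8$ divides $d$. Also, for $d\geq3$ we have no bound on the statistical error. By compactness the quantities in (B) are continuous functions of the probabilities, so they can be estimated consistently, but the proof gives no rate. For qubits, Eq.~(\ref{qubit}) gives the concurrence with error $O(N^{-1/2})$ from $N$ runs, uniformly in the state.

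In conclusion, neither real coefficients nor simultaneous copies are needed for a QND test of bipartite complementarity on pure states. For two qubits, allowing complex coefficients raises the number of settings needed for the concurrence from one to exactly three, and those three also give the visibilities and predictabilities. At most five settings suffice in any dimension, and every run delivers a maximally entangled pair.

\begin{thebibliography}{99}

\bibitem{braginsky} V.~B. Braginsky, Y.~I. Vorontsov, and K.~S. Thorne, Science {\bf 209}, 547 (1980).

\bibitem{ralph} T.~C. Ralph {\em et al.}, Phys. Rev. A {\bf 73}, 012113 (2006).

\bibitem{demelo} F. de Melo, S.~P. Walborn, J.~A. Bergou, and L. Davidovich, Phys. Rev. Lett. {\bf 98}, 250501 (2007); quant-ph/0702079.

\bibitem{wootters} W.~K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).

\bibitem{schwaller} N. Schwaller, V. Vento, and C. Galland, arXiv:2105.06368.

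\bibitem{sancho} J.~M.~G. Sancho and S.~F. Huelga, Phys. Rev. A {\bf 61}, 042303 (2000); quant-ph/9910041, Secs. III and IV.

\bibitem{walborn} S.~P. Walborn {\em et al.}, Nature {\bf 440}, 1022 (2006).

\bibitem{salles} A. Salles, F. de Melo, J.~C. Retamal, R.~L. de Matos Filho, and N. Zagury, quant-ph/0611015.

\bibitem{huang} Y. Huang, M. Yang, and D.~L. Zhou, arXiv:2610.36525.

\bibitem{jaming} D. Mondragon and V. Voroninski, arXiv:1306.1214; P. Jaming, Appl. Comput. Harmon. Anal. {\bf 37}, 413 (2014).

\bibitem{carmeli} C. Carmeli, T. Heinosaari, J. Schultz, and A. Toigo, Eur. Phys. J. D {\bf 69}, 179 (2015); arXiv:1504.01590.

\bibitem{jakob} M. Jakob and J.~A. Bergou, quant-ph/0302075; Phys. Rev. A {\bf 76}, 052107 (2007).

\bibitem{mermin} N.~D. Mermin, Phys. Rev. Lett. {\bf 65}, 3373 (1990).

\bibitem{devicente} J.~I. de Vicente, Phys. Rev. A {\bf 75}, 052320 (2007).

\bibitem{bendory} T. Bendory, R. Beinert, and Y.~C. Eldar, arXiv:1705.09590.

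\bibitem{dita} P. Di\c{t}\u{a}, J. Phys. A {\bf 37}, 5355 (2004).

\bibitem{cubitt} T. Cubitt, A. Montanaro, and A. Winter, J. Math. Phys. {\bf 49}, 022107 (2008); arXiv:0706.0705.

\bibitem{hmw} T. Heinosaari, L. Mazzarella, and M.~M. Wolf, Commun. Math. Phys. {\bf 318}, 355 (2013).

\bibitem{gour} G. Gour, Phys. Rev. A {\bf 71}, 012318 (2005).

\bibitem{flanders} J. Dieudonn\'e, Arch. Math. {\bf 1}, 282 (1949); H. Flanders, J. London Math. Soc. {\bf 37}, 10 (1962).

\end{thebibliography}

\end{document}
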